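\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Strong disorder in semidirected polymers]
{An elementary proof of strong disorder in semidirected random polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walks, random potential, Lyapounov norms, strong disorder,
localization, fractional moments}

\begin{abstract}
Zygouras proved that the quenched and annealed point-to-hyperplane Lyapounov norms
of a killed random walk in a random potential differ at every temperature in
dimensions two and three. We give a short, self-contained proof. It treats the two
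dimensions together and uses no mass gap estimate, no local limit theorem and no
coarse graining. We also give short proofs of his results on low temperature and on
localization.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X_n)_{n\ge0}$ be the simple random walk on $\Z^d$ started at the origin, with
expectation $E$. The disorder is an independent family $(\omega(x))_{x\in\Z^d}$ of
i.i.d.\ random variables, with law $\PP$ and expectation $\EE$. We assume throughout
that $\omega$ is nonnegative, is not almost surely constant, and has
$\EE[\omega^2]<\infty$. Let $T_L$ be the hitting time of the hyperplane
$\cH_L:=\{x\colon x\cdot\hat e_1=L\}$. For $\lambda,\beta>0$, the
\emph{semidirected polymer} has partition functions
\[
Z_L(x):=E\Big[e^{-\sum_{n=1}^{T_L}(\lambda+\beta\omega(X_n))};\,X_{T_L}=x\Big],
\qquad Z_L:=\sum_{x\in\cH_L}Z_L(x).
\]
The quenched and annealed Lyapounov norms in direction $\hat e_1$ are
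\[
\alpha^*_\lambda:=-\lim_{L\to\infty}\frac1L\log Z_L,\qquad
\beta^*_\lambda:=-\lim_{L\to\infty}\frac1L\log\EE Z_L .
\]
The first limit exists almost surely and is deterministic, see \cite{Sz,Z}. One
always has $\alpha^*_\lambda\ge\beta^*_\lambda$, and \emph{strong disorder} means
that this inequality is strict.

Flury \cite{F} and Zygouras \cite{Zy1} showed that the norms agree when $d\ge4$ and
$\beta$ is small. In the opposite direction, the main theorem of Zygouras
\cite{Zy2} is the following.

\begin{theorem}\label{thm1}
A. If $d=2$ or $d=3$, then $\alpha^*_\lambda>\beta^*_\lambda$ for all
$\lambda,\beta>0$.

B. Let $d$ be arbitrary and let $p_d$ be the site percolation threshold of $\Z^d$.
If $\operatorname{essinf}\omega=0$ and $\PP(\omega=0)<p_d$, then for each
$\lambda>0$ we have $\alpha^*_\lambda>\beta^*_\lambda$ for all large $\beta$.
\end{theorem}

The difficult part is A. The proof in \cite{Zy2} imports a mass gap estimate for
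the annealed polymer and a local limit theorem. It then follows Lacoin's proof for
directed polymers \cite{L}: the path is coarse grained on the diffusive scale, and
the measure is changed along each skeleton, in a different way for $d=2$ and $d=3$.
Ioffe and Velenik \cite{IV} and Ioffe \cite{I} gave shorter accounts of the case
$d=2$, within the Ornstein--Zernike theory of the annealed model. We know of no
earlier simplification of the marginal case $d=3$.

Our proof of part A uses only textbook facts, namely Fekete's lemma, the ergodic
theorem and standard inequalities. It rests on three observations.
\begin{enumerate}
\item Only a second moment of the irreducible pieces of the annealed path is
needed. It follows from cutting such a piece once, in the middle.
\item In each slab $\{n<x\cdot\hat e_1\le4n\}$, a quadratic form of \emph{fixed
range} tells the disorder from its size-biased version. Its kernel is a truncation
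of the annealed Green function $u$. The kernel works because $\sum_xu(x)^2=\infty$
for $d\le3$, and the ergodic theorem evaluates the form along the path.
\item Take a majority vote among about $\log L$ such slabs, and a fractional moment
whose exponent is within about $1/\log L$ of one. The sum over all endpoints on
$\cH_L$ then costs only a constant factor, so no skeletons are needed.
\end{enumerate}

The surrounding framework comes from earlier work. The renewal structure of bridges
goes back to Kesten \cite{K1} and was used for this model in \cite{F,Zy1,Zy2}.
Quadratic forms in the disorder were introduced by Giacomin, Lacoin and Toninelli
\cite{GLT} and used in \cite{L,Zy2}. The reduction to fractional moments of
point-to-point partition functions is that of Comets and Vargas \cite{CV}. For
directed polymers, the description of the size-biased disorder by a planted path
appears in \cite{Bi}, and it is combined with finite-volume criteria in
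\cite{JL,BCT}. Exponents tending to one with the scale are a device from pinning
models, which to our knowledge originates in \cite{DGLT}. Berger, Turchi and
Zygouras \cite{BTZ} also gain a factor from each of a sequence of growing scales,
by means of a coarse graining.

The proof of Theorem \ref{thm1} uses no moment assumption on $\omega$, provided
$\alpha^*_\lambda$ is read as a lower limit. We do not pursue the estimates on the
size of $\alpha^*_\lambda-\beta^*_\lambda$ that are noted in \cite{Zy2} after the
proof of the theorem.

The second result of \cite{Zy2} concerns the endpoint law $\mu_L(x):=Z_L(x)/Z_L$.
We include a short proof, which gives a deterministic lower bound.

\begin{theorem}\label{thm2}
If $\alpha^*_\lambda>\beta^*_\lambda$, there is a constant $c>0$ such that,
$\PP$-a.s.,
\[
\limsup_{L\to\infty}\ \max_{x\in\cH_L}\mu_L(x)\ge c .
\]
\end{theorem}

Section \ref{sec:prelim} develops what we need about the annealed polymer. Part B
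of Theorem \ref{thm1} is proved in Section \ref{sec:large}, part A in Section
\ref{sec:low}, and Theorem \ref{thm2} in Section \ref{sec:loc}. These last three
sections are independent of each other.

We write $x=(x^{(1)},x^\perp)\in\Z\times\Z^{d-1}$ and call $x^{(1)}$ the
\emph{level} of $x$. The Euclidean norm is $|x|$, and $\overline A$ is the
complement of $A$. Constants $C,c$ may depend on $d,\lambda,\beta$ and the law of
$\omega$, and may change from line to line.

\section{Notation and preliminary results}\label{sec:prelim}

Put $\eta_x:=e^{-\beta\omega(x)}\in(0,1]$, $q:=e^{-\lambda}/(2d)$ and
$K:=(1-e^{-\lambda})^{-1}$. A nearest neighbour path
$\gamma=(\gamma_0,\dots,\gamma_n)$ has length $|\gamma|:=n$ and weight
\[
w(\gamma):=q^{n}\prod_{i=1}^n\eta_{\gamma_i}\le q^n .
\]
Thus $Z_L$ is the total weight of the paths from $0$ that end at their first visit
to $\cH_L$. Summing over the paths with a given starting point, we have
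\begin{equation}\label{free}
\sum_{|\gamma|\ge k}q^{|\gamma|}=Ke^{-\lambda k},\qquad k\ge0 .
\end{equation}

\begin{definition}
A path $\gamma$ of length $n$ is a \emph{bridge} of \emph{span} $L\ge1$ if
\[
\gamma_0^{(1)}<\gamma_i^{(1)}\le\gamma_n^{(1)}=\gamma_0^{(1)}+L
\qquad\text{for }1\le i\le n .
\]
A level $j$ with $\gamma_0^{(1)}<j<\gamma_n^{(1)}$ is a \emph{break level} if
$\gamma$ makes exactly one step between the levels $j$ and $j+1$. A bridge without
break levels is \emph{irreducible}. We write $B_L(x,y)$ for the total weight of the
bridges of span $L$ from $x$ to $y$, and $B_L:=\sum_yB_L(0,y)$.
\end{definition}

The weight of a bridge involves only the levels in
$(\gamma_0^{(1)},\gamma_n^{(1)}]$. Hence $\EE w$ is multiplicative under
concatenation of bridges. Every bridge is a concatenation of irreducible bridges in
exactly one way, obtained by splitting it at its break levels.

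A bridge $\gamma$ of span $L$ from the origin can also be \emph{cut} at an
arbitrary level $0<j<L$. Its first and last visits to $\cH_j$ divide it into a
bridge $\gamma'$ of span $j$, a path $\pi$, and a bridge $\gamma''$ of span $L-j$.
The weights of $\gamma'$ and $\gamma''$ are independent, so
\begin{equation}\label{cut}
\EE w(\gamma)\le\EE w(\gamma')\;q^{|\pi|}\;\EE w(\gamma'').
\end{equation}

The first proposition is standard; compare \cite[Proposition 2]{Zy2}.

\begin{proposition}\label{prop:mass}
The limit $m:=\beta^*_\lambda$ exists in $(0,\infty)$, and $b_L:=e^{mL}\EE B_L$
satisfies $K^{-1}\le b_L\le1$ for all $L\ge1$.
\end{proposition}

\begin{proof}
Let $a_L:=\EE B_L$, so that $0<a_L\le Ke^{-\lambda L}$. Concatenation, together
with \eqref{free} and \eqref{cut}, gives
$a_La_{L'}\le a_{L+L'}\le Ka_La_{L'}$. By Fekete's lemma, applied to $a_L$ and to
$Ka_L$, there is $m\in[\lambda,\infty)$ with $a_L\le e^{-mL}\le Ka_L$ for all $L$.
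Splitting a path at its last visit to $\cH_0$ gives $\EE Z_L\le Ka_L$. Appending a
step $\hat e_1$ to a bridge gives $\EE Z_{L+1}\ge q\,\EE[\eta]\,a_L$. Hence
$m=\beta^*_\lambda$.
\end{proof}

For a bridge $\gamma$ of span $L$ put $p(\gamma):=e^{mL}\EE w(\gamma)$. Let
$\mathcal I$ be the set of irreducible bridges from the origin. The next statement
takes the place of the mass gap estimate.

\begin{proposition}\label{prop:moment}
The weights $p$ form a probability distribution on $\mathcal I$. Its mean span
$\tau$ is at most $K$, and $\sum_{\gamma\in\mathcal I}p(\gamma)|\gamma|^2<\infty$.
\end{proposition}

\begin{proof}
Let $f_L$ be the total $p$-weight of the elements of $\mathcal I$ of span $L$. Put
$f(s):=\sum_Lf_Ls^L$ and $b_0:=1$. Unique decomposition gives
$\sum_{L\ge0}b_Ls^L=\sum_{k\ge0}f(s)^k$. So Proposition \ref{prop:mass} yields
$1-s\le1-f(s)\le K(1-s)$ for $0<s<1$. Letting $s\uparrow1$ we obtain
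$\sum_Lf_L=1$ and $\tau=\sum_LLf_L\le K$. In particular the tails
$r_k:=\sum_{L>k}f_L$ are summable.

We claim that
\begin{equation}\label{square}
f_L\le K\big(r_k^2+e^{-\lambda k}\big),\qquad\text{where }k=\lfloor L/4\rfloor .
\end{equation}
This is trivial if $k=0$. Otherwise, cut each $\gamma\in\mathcal I$ of span $L$ at
level $2k$ and apply \eqref{cut}. The terms with $|\pi|\ge k$ contribute at most
$b_{2k}\,Ke^{-\lambda k}\,b_{L-2k}\le Ke^{-\lambda k}$. If $|\pi|<k$, then $\pi$
stays strictly between the levels $k$ and $3k$. Any break level $j\le k$ of
$\gamma'$, and any break level $j\ge3k$ of $\gamma''$, would then be a break level
of $\gamma$. Therefore the first irreducible piece of $\gamma'$ and the last
irreducible piece of $\gamma''$ both have span greater than $k$. The total
$p$-weight of such $\gamma'$ is $\sum_{k<i\le2k}f_ib_{2k-i}\le r_k$, and the same
bound holds for $\gamma''$. The sum over $\pi$ gives a factor at most $K$, and
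\eqref{square} follows.

Now let $Q_N:=\sum_Lf_L\,(L\wedge N)^2<\infty$. Markov's inequality gives
$((k+1)\wedge N)^2r_k\le Q_N$. Each $k$ in \eqref{square} arises from at most four
values of $L$, all smaller than $4(k+1)$. Hence, for every $k_0$,
\[
Q_N\le64K\sum_{k\ge0}((k+1)\wedge N)^2\big(r_k^2+e^{-\lambda k}\big)
\le C_{k_0}+64K\,Q_N\sum_{k\ge k_0}r_k,
\]
where $C_{k_0}$ does not depend on $N$. Choose $k_0$ with
$64K\sum_{k\ge k_0}r_k\le1/2$. Then $Q_N\le2C_{k_0}$ for all $N$, so
$\sum_LL^2f_L<\infty$.

It remains to pass from span to length. The bridges of length $n$ and span at most
$\lambda n/(2m)$ have total $p$-weight at most $e^{\lambda n/2}e^{-\lambda n}$. The
length of any other bridge is at most $2m/\lambda$ times its span. Thus
\[
\sum_{\gamma\in\mathcal I}p(\gamma)|\gamma|^2
\le\sum_nn^2e^{-\lambda n/2}+(2m/\lambda)^2\sum_LL^2f_L<\infty .\qedhere
\]
\end{proof}

We can now plant an annealed path in the disorder.

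\begin{definition}
Under $\tP$, let $\Gamma_1,\Gamma_2,\dots$ be independent elements of $\mathcal I$
with law $p$. Let $\Gamma$ be the infinite path obtained by placing them end to
end, and let $S_i$ be its position at the end of the $i$-th piece. Let
$\ell(x)<\infty$ be the number of visits of $\Gamma$ to $x$ at positive times.
Given $\Gamma$, the variables $\omega(x)$ are independent, and the law of
$\omega(x)$ has density $\eta_x^{\ell(x)}/\EE[\eta_x^{\ell(x)}]$ with respect to
its law under $\PP$. We put
\[
u(x):=\sum_{i\ge1}\tP(S_i=x).
\]
\end{definition}

The sequence $(S_i)$ is a random walk whose level increases by at least one at each
step. Its transversal part is centred, by the symmetry $x^\perp\mapsto-x^\perp$,
and $v:=\tE|S_1^\perp|^2$ is finite by Proposition \ref{prop:moment}. Kolmogorov's
maximal inequality gives
\begin{equation}\label{kolm}
\tP\Big(\max_{i\le n}|S_i^\perp|>t\Big)\le vn/t^2 .
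\end{equation}

\begin{proposition}\label{prop:plant}
(i) If the event $A$ is determined by the disorder on the levels $1,\dots,L$, then
$\EE[e^{mL}B_L;A]\le\tP(A)$.

(ii) If $d\le3$, then $\sum_xu(x)^2=\infty$.
\end{proposition}

\begin{proof}
(i) For a bridge $\gamma$ of span $L$ from the origin, consider the event that the
sequence $\Gamma_1,\Gamma_2,\dots$ begins with the irreducible pieces of $\gamma$.
It has probability $p(\gamma)$, and different $\gamma$ give disjoint events. On
this event the later pieces make no visits to the levels $1,\dots,L$, so the
disorder there has density $w(\gamma)/\EE w(\gamma)$. The probability that both
this event and $A$ occur is therefore $e^{mL}\EE[w(\gamma);A]$. Sum over $\gamma$.

(ii) The walk $(S_i)$ visits $\cH_L$ with probability $b_L\ge1/K$. It does so at
most once, and at a time $i\le L$. Take $R\ge1$ with $v/R^2\le1/(2K)$. By
\eqref{kolm}, $u$ gives mass at least $1/(2K)$ to the set
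$\{x\in\cH_L\colon|x^\perp|\le R\sqrt L\}$. This set has at most
$(3R\sqrt L)^{d-1}\le9R^2L$ points. The Cauchy--Schwarz inequality gives
$\sum_{x\in\cH_L}u(x)^2\ge c/L$, which is not summable in $L$.
\end{proof}

\section{Inequality of the norms for large $\beta$}\label{sec:large}

We prove part B of Theorem \ref{thm1}. As in \cite{Zy2}, this is a first passage
percolation argument in the style of \cite{K2}. We derive it from two classical
facts on independent site percolation. First, for $p<p_d$, the probability that the
open cluster of the origin reaches distance $n$ decays exponentially in $n$
\cite{M,AB}. Second, the probability that several increasing events occur on
disjoint finite sets of sites is at most the product of their probabilities
\cite{BK}.

Choose $\delta>0$ with $\PP(\omega\le\delta)<p_d$, and call $x$ open if
$\omega(x)\le\delta$ and closed otherwise. Write $x\leftrightarrow y$ if some path
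from $x$ to $y$ has all its intermediate sites open. By exponential decay there is
$\eps>0$ such that
\[
2\le\chi:=\sum_y\PP(0\leftrightarrow y)\,e^{\eps y^{(1)}}<\infty .
\]
Suppose that a self-avoiding path from $0$ to $\cH_L$ has fewer than $k$ closed
intermediate sites. Splitting it at those sites gives points
$0=x_0,\dots,x_j\in\cH_L$, with $j\le k$, for which the events
$x_{i-1}\leftrightarrow x_i$ occur disjointly. So such a path exists with
probability at most $e^{-\eps L}\sum_{j\le k}\chi^j\le2e^{-\eps L}\chi^k$.

Take $k=\lfloor c_0L\rfloor$ with $c_0:=\eps/(2\log\chi)$, and recall that every
path contains a self-avoiding path with the same endpoints. By the Borel--Cantelli
lemma, almost surely for all large $L$, every path from $0$ to $\cH_L$ visits at
least $k$ closed sites at positive times. Then $Z_L\le e^{-\beta\delta k}$, and so
$\alpha^*_\lambda\ge c_0\delta\beta$.

On the other hand, the straight path gives $\EE Z_L\ge(q\,\EE\eta)^L$. Hence
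\[
\beta^*_\lambda\le-\log q-\log\EE e^{-\beta\omega}
\le-\log q-\log\PP(\omega\le c_0\delta/2)+c_0\delta\beta/2 .
\]
The probability here is positive because $\operatorname{essinf}\omega=0$. Since
$q$, $c_0$ and $\delta$ do not depend on $\beta$, we have
$\alpha^*_\lambda>\beta^*_\lambda$ for all large $\beta$. \qed

\section{Inequality of the norms in $d=2,3$}\label{sec:low}

Fix $\lambda,\beta>0$. The key fact is that the planted path can be detected from
the disorder in any distant slab.

\begin{proposition}\label{prop:test}
Let $d\le3$ and $\eps>0$. For every large $n$ there is an event $A_n$, determined
by the disorder on the levels in $(n,4n]$, such that
\[
\PP(A_n)\le\eps\qquad\text{and}\qquad\tP(\overline{A_n})\le\eps .
\]
\end{proposition}

We first deduce the theorem, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{thm1}, part A]
Write $\hat B_L(x,y):=e^{mL}B_L(x,y)$ and $\hat B_L:=e^{mL}B_L$. By \eqref{free},
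the paths from $0$ to $x$ have total weight at most $G(x):=Ke^{-\lambda|x|}$. Put
$K_1:=K\sum_xe^{-\lambda|x|/2}$, so that $\sum_xG(x)^\theta\le K_1$ for all
$\theta\in[1/2,1]$.

\smallskip
\emph{Step 1: reduction to one slab.} It suffices to find $L$ and
$\theta\in[1/2,1]$ such that
\begin{equation}\label{criterion}
\rho:=\sum_{x\in\cH_L}\EE\big[\hat B_L(0,x)^\theta\big]\le e^{-2}/K_1 .
\end{equation}
Indeed, take a path that contributes to $Z_{NL}$. For $1\le i\le N$, mark its last
visit to $\cH_{(i-1)L}$, at a site $y_i$, and its first subsequent visit to
$\cH_{iL}$, at a site $x_i$. These marks occur in the order
$y_1,x_1,y_2,\dots,x_N$, and between $y_i$ and $x_i$ the path is a bridge of span
$L$. With $x_0:=0$ we get
\[
e^{mNL}Z_{NL}\le\sum_{(y_i,x_i)_{i\le N}}\ \prod_{i=1}^N
G(y_i-x_{i-1})\,\hat B_L(y_i,x_i).
\]
The random factors in each product are independent, because they involve disjoint
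sets of levels. From $(\sum a_j)^\theta\le\sum a_j^\theta$ and translation
invariance,
\[
\EE\big[(e^{mNL}Z_{NL})^\theta\big]\le(K_1\rho)^N\le e^{-2N}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely
$e^{mNL}Z_{NL}\le e^{-N}$ for all large $N$. Since $Z_n$ is nonincreasing in $n$,
it follows that $\alpha^*_\lambda\ge m+1/L>\beta^*_\lambda$.

\smallskip
\emph{Step 2: a majority vote.} Let $\eps\in(0,1/2)$. For a large integer $J$ put
\[
L:=16^J,\qquad\theta:=1-1/J .
\]
Let $A$ be the event that at least half of the $J$ events $A_{4^j}$, $J\le j<2J$,
occur. These events involve disjoint sets of levels in $(0,L]$, so they are
independent under $\PP$. A union bound under $\PP$, and Markov's inequality for the
number of failures under $\tP$, give
\[
\PP(A)\le2^J\eps^{J/2},\qquad\tP(\overline A)\le2\eps .
\]
Using H\"older's inequality, $\EE\hat B_L\le1$ and Proposition
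\ref{prop:plant}(i), we obtain
\begin{equation}\label{vote}
\EE\big[\hat B_L^\theta\big]
\le\EE[\hat B_L]^\theta\,\PP(A)^{1-\theta}+\EE[\hat B_L;\overline A\,]^\theta
\le2\sqrt\eps+(2\eps)^\theta\le4\sqrt\eps .
\end{equation}

\smallskip
\emph{Step 3: the sum over endpoints.} If $|x|>2mL/\lambda$, then
$\hat B_L(0,x)\le e^{mL}G(x)\le Ke^{-\lambda|x|/2}$. Since $\theta\ge1/2$, the
contribution of these sites to $\rho$ tends to zero as $J\to\infty$. For large $J$
there are at most $L^d$ other sites in $\cH_L$. By H\"older's inequality, the sum
of $\hat B_L(0,x)^\theta$ over them is at most
$L^{d(1-\theta)}\hat B_L^\theta=16^d\hat B_L^\theta$. With \eqref{vote} this gives
\[
\rho\le4\cdot16^d\sqrt\eps+o(1)\qquad\text{as }J\to\infty .
\]
Taking first $\eps$ small and then $J$ large, we obtain \eqref{criterion}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:test}}

Let $R\ge1$, and let $F$ be a finite set of sites of positive level. Both will be
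chosen at the end, independently of $n$. Put
\[
V:=u\,1_F,\qquad\Sigma:=\sum_xV(x)^2=\sum_xV(x)u(x),\qquad W:=\sum_xV(x).
\]
By Proposition \ref{prop:plant}(ii), the choice of $F$ can make $\Sigma$ as large
as we wish. The box
\[
\Lambda_n:=\{y\colon n<y^{(1)}\le2n,\ |y^\perp|\le R\sqrt n\}
\]
has at most $9R^2n^2$ sites, because $d\le3$. With $\xi_x:=\eta_x-\EE\eta$, define
\[
\Xi_n:=\sum_{y\in\Lambda_n}\sum_{z}V(z-y)\,\xi_y\,\xi_z .
\]
For large $n$ this involves only the levels in $(n,4n]$. We will see that the
fluctuations of $\Xi_n$ are at most of order $n\sqrt\Sigma$ under both measures,
while planting the path raises it by an amount of order at least $n\Sigma$.

\smallskip
\textbf{Fluctuations under $\PP$.} If $V(z-y)\ne0$ then $z^{(1)}>y^{(1)}$, so each
pair $\{y,z\}$ appears at most once and $y\ne z$. The $\xi_x$ are independent,
centred and bounded by one. Hence the terms of $\Xi_n$ are orthogonal, and
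\begin{equation}\label{var1}
\EE\big[\Xi_n^2\big]\le|\Lambda_n|\,\Sigma\le9R^2\Sigma n^2 .
\end{equation}

\smallskip
\textbf{The shift under $\tP$.} Let
\[
\nu_x:=\tE[\xi_x\mid\Gamma]
=\frac{\EE[\eta^{k+1}]}{\EE[\eta^{k}]}\bigg|_{k=\ell(x)}-\EE\eta .
\]
The ratio is nondecreasing in $k$, by the Cauchy--Schwarz inequality. So $\nu_x=0$
if $\ell(x)=0$, while $\sigma\le\nu_x\le1$ if $\ell(x)\ge1$, where
$\sigma:=\operatorname{Var}(\eta)/\EE\eta>0$. Keeping only the distinct visited
sites $S_1,S_2,\dots$, we get
\[
M_n:=\tE[\Xi_n\mid\Gamma]=\sum_{y\in\Lambda_n}\sum_zV(z-y)\,\nu_y\nu_z
\ \ge\ \sigma^2\sum_{i\colon S_i\in\Lambda_n}\zeta_i,
\]
where $\zeta_i:=\sum_{j>i}V(S_j-S_i)$. The variable $\zeta_i$ is a fixed bounded
function of $\Gamma_{i+1},\Gamma_{i+2},\dots$, and its mean is
$\sum_xV(x)u(x)=\Sigma$. By the ergodic theorem,
$k^{-1}\sum_{i\le k}\zeta_i\to\Sigma$ and $S_k^{(1)}/k\to\tau$ almost surely.
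Therefore
\[
\frac1n\sum_{i\colon n<S_i^{(1)}\le2n}\zeta_i\ \longrightarrow\
\frac\Sigma\tau\ge\frac\Sigma K\qquad\tP\text{-a.s.}
\]
Every index in this sum is at most $2n$. By \eqref{kolm}, all the corresponding
$S_i$ lie in $\Lambda_n$ with probability at least $1-2v/R^2$. With
$t:=\sigma^2\Sigma/(3K)$ we conclude that
\begin{equation}\label{shift}
\limsup_{n\to\infty}\tP(M_n<2tn)\le2v/R^2 .
\end{equation}

\smallskip
\textbf{Fluctuations under $\tP$.} Given $\Gamma$, the variables
$\xi'_x:=\xi_x-\nu_x$ are independent, centred and bounded by one. We have the
orthogonal decomposition
\[
\Xi_n-M_n=\sum_{y\in\Lambda_n}\sum_zV(z-y)\,\xi'_y\,\xi'_z+\sum_xc_x\,\xi'_x,
\]
where
\[
c_x:=\sum_{y\in\Lambda_n}V(x-y)\nu_y+1_{\Lambda_n}(x)\sum_zV(z-x)\nu_z\in[0,2W].
\]
The double sum is estimated as in \eqref{var1}. The levels in $(0,4n]$ are visited
only by the first $4n$ pieces of $\Gamma$, so
\[
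\sum_xc_x^2\le2W\sum_xc_x\le4W^2\sum_{0<y^{(1)}\le4n}\nu_y
\le4W^2\big(|\Gamma_1|+\dots+|\Gamma_{4n}|\big).
\]
By Proposition \ref{prop:moment}, the right-hand side has expectation $O(n)$. Hence
\begin{equation}\label{var2}
\tE\big[(\Xi_n-M_n)^2\big]\le9R^2\Sigma n^2+O(n).
\end{equation}

\smallskip
\textbf{Conclusion.} Let $A_n:=\{\Xi_n>tn\}$ and
\[
\delta:=\frac{9R^2\Sigma}{t^2}=\frac{81R^2K^2}{\sigma^4\,\Sigma}.
\]
Chebyshev's inequality, with \eqref{var1}, \eqref{shift} and \eqref{var2}, gives
\[
\PP(A_n)\le\delta,\qquad
\limsup_{n\to\infty}\tP(\overline{A_n})\le2v/R^2+\delta .
\]
Choose $R$ so that $2v/R^2\le\eps/3$, and then $F$ so that $\delta\le\eps/3$. This
proves the proposition, and completes the proof of Theorem \ref{thm1}. \qed

\section{Path localization}\label{sec:loc}

We prove Theorem \ref{thm2}. The idea, used in \cite{Zy2} after \cite{V}, is that
an endpoint law without large atoms averages out the disorder in the next slab. We
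carry it out with the martingale argument of \cite{CH,CSY}.

For integers $r\ge l\ge2$, let $D(x)$ be the total weight of the paths from $x$ of
length at most $r$ that consist of a bridge of span $l-1$ followed by a step
$\hat e_1$. As $r\to\infty$, the mean $a:=\EE D(x)$ increases to
$q\,\EE[\eta]\,\EE B_{l-1}\ge ce^{-ml}$. Since $\alpha^*_\lambda>m$, we can fix $l$
and $r$ so that
\begin{equation}\label{choice}
\log(a/2)>-\alpha^*_\lambda\,l .
\end{equation}
From now on constants may also depend on $l$ and $r$. We have $D(x)\le1$. The
straight path and the assumption $\EE[\omega^2]<\infty$ give
$\EE[(\log D(x))^2]<\infty$. Also, $D(x)$ and $D(y)$ are independent when
$|x-y|>2r$.

For $n\ge1$ put
\[
U_n:=\sum_{x\in\cH_{nl}}\mu_{nl}(x)D(x)\in(0,1],\qquad
I_n:=\max_x\mu_{nl}(x).
\]
Concatenation of paths gives $Z_{(n+1)l}\ge Z_{nl}\,U_n$. Let $\mathcal F_n$ be
generated by the disorder on the levels up to $nl$, and let $\EE_n$ denote
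conditional expectation given $\mathcal F_n$. Then $\mu_{nl}$ is
$\mathcal F_n$-measurable. The family $(D(x))_{x\in\cH_{nl}}$ is
$\mathcal F_{n+1}$-measurable and independent of $\mathcal F_n$. Consequently
\[
\EE_nU_n=a,\qquad
\EE_n\big[(U_n-a)^2\big]\le\sum_{|x-y|\le2r}\mu_{nl}(x)\mu_{nl}(y)\le CI_n .
\]
Jensen's inequality gives $0\le-\log U_n\le-\sum_x\mu_{nl}(x)\log D(x)$, and hence
$\EE_n[(\log U_n)^2]\le C$. Split according to whether $U_n\ge a/2$, and apply the
Cauchy--Schwarz and Chebyshev inequalities on the event $U_n<a/2$. This yields
\[
\EE_n\log U_n\ge\log(a/2)-C\sqrt{I_n}.
\]
The martingale differences $\log U_n-\EE_n\log U_n$ are bounded in $L^2$, so their
averages tend to zero almost surely. Therefore, almost surely,
\[
-\alpha^*_\lambda\,l\ \ge\ \limsup_{N\to\infty}\frac1N\sum_{n=1}^N\log U_n
\ \ge\ \log(a/2)-C\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\sqrt{I_n}.
\]
By \eqref{choice}, the last lower limit is at least a positive deterministic
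constant. The same then holds for $\limsup_nI_n$. \qed

\end{document}
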